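\documentclass[twoside]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\calO}{{\mathcal O}}

\title{The Integrated Local Wavelet Periodogram:\\
A Short Proof and Some Consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integrated local wavelet periodogram arises in the theory of local partial
autocorrelation for nonstationary time series. Killick, Knight, Nason and Eckley
established its asymptotic properties through extensive calculations with
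cross-correlation Haar wavelets. This article proves their theorem by a short
counting argument. Since a wavelet sums to zero, the sum of the process over any
block of consecutive times has bounded variance, and a windowed Haar coefficient
is a rescaled difference of two such sums. The resulting first-moment inequality
implies all three assertions of the theorem. It has an explicit constant, and
requires neither Gaussianity nor bounded variation of the weights.
\end{abstract}

\section{Introduction}\label{sec:intro}

Locally stationary models describe time series whose second-order structure
changes slowly. See, for example, \citet{dahlhaus97} for a Fourier formulation
and \citet{nason00} for one based on wavelets. A natural way to analyse such a
series is to compute a classical statistic on a short window, and to compare it
with the same statistic for an approximating stationary process.
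\citet{dahlhaus98} make this comparison for the integrated Fourier periodogram.

Partial autocorrelation for nonstationary series has been studied by
\citet{degerine03}, by \citet{killick20} and, more recently, by \citet{ding24},
who use sieve regression in the time domain. The windowed estimator of
\citet{killick20} has since been applied to forecasting \citep{killick25}. The
main theorem of \citet{killick20}, their Theorem~1, is a wavelet counterpart of
the comparison of \citet{dahlhaus98}. Its proof expands the mean and variance of
a Gaussian quadratic form, and controls the terms through seven lemmas and two
propositions. These involve closed forms for cross-correlation Haar wavelets,
Fej\'er kernel integrals and case-by-case evaluation of fourth-order wavelet
sums. We know of no other proof.

This article obtains the theorem from one elementary bound on sums of
consecutive observations. The principle behind the bound is familiar. A
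stationary sequence has partial sums of bounded variance exactly when it is the
first difference of another stationary sequence \citep{robinson60,leonov61}, and
a wavelet filter with a vanishing moment contains a differencing operator, see
e.g.\ \citet{moulines07}. In the locally stationary wavelet setting,
\citet{mcgonigle22} note that differenced white noise is a Haar process at the
finest scale. These facts motivate our argument, but none is invoked in it. Our
contribution is to bound the periodogram in this way, and to observe that a
single bound on its first moment already yields the whole theorem.

Section~\ref{sec:2} states the theorem, and Appendix~\ref{app:2} contains its
complete proof. Section~\ref{sec:3} adds two results on windowed estimation that
the proof does not need. Numbered results of \citet{killick20} are cited as in
the arXiv version.

\section{The Integrated Local Wavelet Periodogram}\label{sec:2}

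\subsection{Locally stationary Haar wavelet processes}\label{sec:model}

The discrete nondecimated Haar wavelet at scale $j\geq1$ and location
$k\in\ints$ is
\[
\psi_{j,k}(t)=\begin{cases}
2^{-j/2} & \mbox{if } 0\leq k-t<2^{j-1},\\
-2^{-j/2} & \mbox{if } 2^{j-1}\leq k-t<2^{j},\\
0 & \mbox{otherwise.}
\end{cases}
\]
A locally stationary wavelet process \citep{nason00} has the mean-square
representation
\begin{equation}\label{eq:X}
X_{t,T}=\sum_{\ell=1}^\infty\sum_{k\in\ints}
w^0_{\ell,k;T}\,\psi_{\ell,k}(t)\,\xi_{\ell,k},\qquad t=0,\ldots,T-1,
\end{equation}
where the $\xi_{\ell,k}$ are uncorrelated, with mean zero and variance one. The
amplitudes satisfy $|w^0_{\ell,k;T}-W_\ell(k/T)|\leq C_\ell/T$, where $W_\ell$ is
a real function on the unit interval with Lipschitz constant $L_\ell$.

Fix a rescaled time $z\in(0,1)$. Our proof of the theorem uses only one
consequence of these conditions on the amplitudes, namely
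\begin{equation}\label{eq:amp}
|w^0_{\ell,k;T}|\leq a_\ell:=|W_\ell(z)|+L_\ell+C_\ell .
\end{equation}
Boundary conventions are immaterial here. Inequality~\eqref{eq:amp} holds if
terms with $2^\ell>T$ or $k\notin\{0,\ldots,T-1\}$ are omitted
from~\eqref{eq:X}, and also if $W_\ell$ is continued beyond the unit interval by
constants, periodically or by reflection. (Appendix~\ref{app:ext} shows that
even an unbounded Lipschitz continuation changes only a constant in the
theorem.)

The stationary approximation to the process at $z$ is
\begin{equation}\label{eq:Y}
Y_t=\sum_{\ell=1}^\infty\sum_{k\in\ints}
W_\ell(z)\,\psi_{\ell,k}(t)\,\xi_{\ell,k},
\end{equation}
whose amplitudes are also bounded by $a_\ell$.

\subsection{The integrated periodogram, $J_N$, and its stationary counterpart}

Let $N=L(T)$ be an even window length, let $[x]$ be the integer part of $x$, and
put $t_0=[zT]-N/2+1$. We suppose that the window $\{t_0,\ldots,t_0+N-1\}$ lies
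in $\{0,\ldots,T-1\}$, as it does for all large $T$ when $N/T\to0$.

\begin{definition}[{\citealp[Definition~3.1]{killick20}}]\label{def:J}
Given a taper $h:[0,1]\to[0,\infty)$, let $H_N=\sum_{t=0}^{N-1}h^2(t/N)$. For a
complex sequence $\phi$ with $\|\phi\|_\infty=\sup_j|\phi_j|<\infty$, the
integrated local wavelet periodogram is
$J_N(z,\phi)=\sum_{j=1}^\infty\phi_jI^*_N(z,j)$, where
\begin{equation}\label{eq:I}
I^*_N(z,j)=H_N^{-1}\left|\sum_{t=0}^{N-1}
h(t/N)\,X_{t_0+t,T}\,\psi_{j,[zT]}(t)\right|^2 .
\end{equation}
The same formulae with $Y$ in place of $X$ define $J^Y_N(\phi)$.
\end{definition}

For the rectangular kernel we have $h\equiv1$ and $H_N=N$.

\begin{theorem}\label{thm:main}
Let $\{X_{t,T}\}$ be a locally stationary Haar wavelet process for which
$\sum_jC_j^22^{2j}$, $\sum_jL_j^22^{2j}$ and $\sum_jW_j^2(z)2^{2j}$ are finite,
so that $A:=\sum_\ell a_\ell^22^{2\ell}<\infty$. Let $h$ be rectangular and
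$\phi$ bounded. Then
\begin{equation}\label{eq:main}
\E|J_N(z,\phi)|\leq\frac{2A\|\phi\|_\infty}{N}
\quad\mbox{and}\quad
\E|J^Y_N(\phi)|\leq\frac{2A\|\phi\|_\infty}{N}.
\end{equation}
Consequently, if $N=L(T)\to\infty$ as $T\to\infty$, then
\begin{align}
\E\{J_N(z,\phi)\}-\E\{J^Y_N(\phi)\}&=\calO(N^{-1}),\label{eq:bias}\\
J_N(z,\phi)-\E\{J_N(z,\phi)\}&=o_p(N^{-1/2}),\label{eq:consX}\\
J^Y_N(\phi)-\E\{J^Y_N(\phi)\}&=o_p(N^{-1/2}).\label{eq:consY}
\end{align}
\end{theorem}
\begin{proof}
Given in Appendix~\ref{app:main}.
\end{proof}

Statements \eqref{eq:bias}--\eqref{eq:consY} are the conclusions of Theorem~1 of
\citet{killick20}, who assume in addition that the process is Gaussian, that
$\phi$ has bounded variation and that $N/T\to0$. We have kept their indexing
in~\eqref{eq:I}, but the location of the analysing wavelet plays no part in our
proof. In particular, the theorem holds equally with $\psi_{j,[zT]}(t_0+t)$ in
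place of $\psi_{j,[zT]}(t)$.

\subsection{Sums over blocks}

A \emph{block} is a finite, possibly empty, set of consecutive integers. For a
process $V$ and a block $B$, write $V(B)=\sum_{t\in B}V_t$. The following bound
is the only auxiliary result needed for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:block}
Let $V_t=\sum_{\ell,k}v_{\ell,k}\psi_{\ell,k}(t)\xi_{\ell,k}$, where the
$v_{\ell,k}$ are real constants with $|v_{\ell,k}|\leq a_\ell$, and
$A=\sum_\ell a_\ell^22^{2\ell}<\infty$. Then $\E\{V(B)^2\}\leq A/2$ for every
block $B$.
\end{lemma}
\begin{proof}
Given in Appendix~\ref{app:block}.
\end{proof}

The bound does not grow with the length of the block, because only wavelets that
straddle one of its two ends contribute to the sum.

\section{Consequences for Windowed Estimation}\label{sec:3}

\subsection{Other window kernels}

The data analyses of \citet{killick20} use the Epanechnikov kernel, whereas
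their theorem concerns the rectangular one. The block bound covers both.

\begin{corollary}\label{cor:taper}
In Theorem~\ref{thm:main}, statements \eqref{eq:bias}--\eqref{eq:consY} remain
true for any taper $h$ of bounded variation with $\int_0^1h^2(x)\,dx>0$.
\end{corollary}
\begin{proof}
Given in Appendix~\ref{app:taper}.
\end{proof}

\subsection{The windowed partial autocorrelation estimator, $\tilde q_W$}

Let $\tilde q_W(z,\tau)$ and $\hat q^Y(\tau)$ be the classical Yule--Walker
sample partial autocorrelations at lag $\tau$ of $X$ and $Y$, both computed on
the window $\{t_0,\ldots,t_0+N-1\}$. \citet[Proposition~3.4]{killick20} use their
theorem to compare these two statistics. However, \eqref{eq:main} shows that
$J_N(z,\phi)$ tends to zero for every fixed bounded $\phi$, so a sample
autocovariance with a nonzero limit cannot be of this form. We therefore make the
comparison directly.

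\begin{proposition}\label{prop:pacf}
Let $X$ and $Y$ be as in Section~\ref{sec:model}, with amplitudes
satisfying~\eqref{eq:amp} and with the same jointly Gaussian $\xi_{\ell,k}$.
Suppose that $A<\infty$, that $W_\ell(z)\neq0$ for some $\ell$, and that
$N\to\infty$ with $N/T\to0$. Then, for each fixed $\tau\geq1$,
\[
\tilde q_W(z,\tau)-\hat q^Y(\tau)=\calO_p(N/T).
\]
\end{proposition}
\begin{proof}
Given in Appendix~\ref{app:pacf}.
\end{proof}

Hence the two estimators have the same limit. If $N^{3/2}/T\to0$, then any limit
law for $\hat q^Y(\tau)$ at rate $N^{1/2}$ also transfers to
$\tilde q_W(z,\tau)$. We make no claim at that rate for wider windows.

\section{Discussion}\label{sec:4}

This article has reduced the main theorem of \citet{killick20} to a count of the
wavelets that cross the ends of a block. Two things account for the saving.

First, no cross-correlation wavelet has to be evaluated. The closest earlier
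counterpart of~\eqref{eq:main} is the first part of Lemma~2 of
\citet{killick20}, which states that
$\sum_{j,k}|i_{N,z}(j,\ell,k)|^2=\calO(2^{2\ell})$ for the windowed
cross-correlations
$i_{N,z}(j,\ell,k)=\sum_{t=0}^{N-1}\psi_{j,[zT]}(t)\psi_{\ell,k}(t_0+t)$. That
estimate is a by-product here: our argument, applied with unit amplitudes at
scale $\ell$ and zero amplitudes elsewhere, bounds the sum by $2^{2\ell+1}$.

Second, neither the bias nor the variance has to be expanded, since each
integrated periodogram is already of order $N^{-1}$ in mean. This removes all
fourth-order calculations, and with them the Gaussian assumption. When the
process is Gaussian, the variance bound found in the original proof follows as
well: $\E(I_N^{*2})=3(\E I_N^*)^2$ at each scale, so Minkowski's inequality
and~\eqref{eq:scale} give $\E|J_N(z,\phi)|^2\leq12A^2\|\phi\|_\infty^2N^{-2}$.

The argument also shows how strong the hypothesis
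$\sum_jW_j^2(z)2^{2j}<\infty$ is. By Lemma~\ref{lem:block} it forces the partial
sums of $Y$ to have bounded variance, which excludes white noise, for example.

\appendix

\section{Proofs from Section~\ref{sec:2}}\label{app:2}

\subsection{Proof of Lemma~\ref{lem:block}}\label{app:block}

\begin{proof}
Put $b_{\ell,k}=\sum_{t\in B}\psi_{\ell,k}(t)$. The wavelet $\psi_{\ell,k}$ sums
to zero and is supported on $2^\ell$ consecutive integers. If this support
contains neither endpoint of $B$, then it lies wholly inside or wholly outside
$B$, and $b_{\ell,k}=0$. Hence $b_{\ell,k}\neq0$ for at most $2^{\ell+1}$ values
of $k$. The wavelet has $2^{\ell-1}$ entries of each sign, all of modulus
$2^{-\ell/2}$, so $|b_{\ell,k}|\leq2^{\ell/2-1}$. As the $\xi_{\ell,k}$ are
orthonormal,
\[
\E\{V(B)^2\}=\sum_{\ell,k}v_{\ell,k}^2b_{\ell,k}^2
\leq\sum_{\ell}a_\ell^2\,2^{\ell+1}\,2^{\ell-2}=A/2. \qedhere
\]
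\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
On $\{0,\ldots,N-1\}$ the wavelet $\psi_{j,[zT]}$ equals $2^{-j/2}$ on one block,
$-2^{-j/2}$ on another, and zero elsewhere. Let $B_j^+$ and $B_j^-$ be the
translates of these blocks by $t_0$. Then
\[
I^*_N(z,j)=N^{-1}2^{-j}\{X(B_j^+)-X(B_j^-)\}^2 .
\]
Lemma~\ref{lem:block} applies to $X$ by~\eqref{eq:amp}, and
$(x-y)^2\leq2x^2+2y^2$, so
\begin{equation}\label{eq:scale}
\E\{I^*_N(z,j)\}\leq2A\,2^{-j}N^{-1}.
\end{equation}
Summing over $j\geq1$ shows that the series for $J_N(z,\phi)$ converges
absolutely almost surely, and that $\E|J_N(z,\phi)|\leq2A\|\phi\|_\infty/N$. The
same argument applies to $Y$. This proves~\eqref{eq:main}, and~\eqref{eq:bias}
follows by the triangle inequality.

Finally, let $J$ be either $J_N(z,\phi)$ or $J^Y_N(\phi)$. For every
$\epsilon>0$, Markov's inequality gives
\[
\Prob\left(N^{1/2}|J-\E J|>\epsilon\right)
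\leq\frac{2N^{1/2}\,\E|J|}{\epsilon}
\leq\frac{4A\|\phi\|_\infty}{\epsilon N^{1/2}}\longrightarrow0,
\]
which proves \eqref{eq:consX} and~\eqref{eq:consY}.
\end{proof}

\section{Proofs from Section~\ref{sec:3}}\label{app:3}

\subsection{Proof of Corollary~\ref{cor:taper}}\label{app:taper}

\begin{proof}
Let $V$ be $X$ or $Y$, write $h_t=h(t/N)$, and let $\kappa$ be the sum of
$\sup h$ and the total variation of $h$. For $0\leq m\leq n<N$, put
$U_t=\sum_{s=m}^tV_{t_0+s}$. Summation by parts gives
\[
\sum_{t=m}^nh_tV_{t_0+t}=h_nU_n+\sum_{t=m}^{n-1}(h_t-h_{t+1})U_t .
\]
By Minkowski's inequality and Lemma~\ref{lem:block}, this has second moment at
most $\kappa^2A/2$. The proof of Theorem~\ref{thm:main} therefore
gives~\eqref{eq:main} with $\kappa^2/H_N$ in place of $1/N$. Since $h^2$ is
Riemann integrable, $H_N/N\to\int_0^1h^2(x)\,dx>0$, and
\eqref{eq:bias}--\eqref{eq:consY} follow as before.
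\end{proof}

\subsection{Proof of Proposition~\ref{prop:pacf}}\label{app:pacf}

\begin{proof}
Take $T$ so large that $N\leq\min(z,1-z)T$. Let $t$ be in the window and suppose
that $\psi_{\ell,k}(t)\neq0$, so that $|t-zT|\leq N/2$ and $t\leq k<t+2^\ell$. We
claim that
\begin{equation}\label{eq:diff}
|w^0_{\ell,k;T}-W_\ell(z)|\leq\frac{2a_\ell2^\ell N}{(1-z)T}.
\end{equation}
If $2^\ell\leq(1-z)T/2$, then $0\leq k\leq T-1$ and $|k-zT|\leq2^\ell N$, so the
left side is at most $(C_\ell+L_\ell2^\ell N)/T\leq a_\ell2^\ell N/T$. Otherwise,
the left side is at most $2a_\ell$ and the right side is at least
$Na_\ell\geq2a_\ell$. This proves~\eqref{eq:diff}. Since
$\sum_k\psi^2_{\ell,k}(t)=1$, we obtain
\[
\E(X_{t,T}-Y_t)^2\leq4A(1-z)^{-2}(N/T)^2,\qquad
\E X_{t,T}^2\leq A,\qquad \E Y_t^2\leq A .
\]

Let $x$ and $y$ be the vectors of values of $X$ and $Y$ on the window. With or
without mean correction, the sample autocovariance at lag $r$ has the form
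$\hat\gamma^X(r)=N^{-1}x^\top M_rx$, where the matrix $M_r$ has operator norm at
most one. Hence, in the Euclidean norm,
\begin{equation}\label{eq:acv}
|\hat\gamma^X(r)-\hat\gamma^Y(r)|
\leq N^{-1}\|x-y\|\,(\|x\|+\|y\|)=\calO_p(N/T).
\end{equation}

The autocovariance $\gamma$ of $Y$ satisfies $\gamma(0)=\sum_\ell W_\ell^2(z)>0$
and $|\gamma(s)|\leq\sum_{\ell:2^\ell>|s|}W_\ell^2(z)\to0$ as $|s|\to\infty$. As
$Y$ is Gaussian,
\[
\operatorname{cov}(Y_0Y_r,Y_sY_{s+r})=\gamma(s)^2+\gamma(s+r)\gamma(s-r)
\]
also tends to zero. Thus the window averages of $Y_t$ and of $Y_tY_{t+r}$ have
variances tending to zero, and $\hat\gamma^Y(r)\to\gamma(r)$ in probability.

An autocovariance with $\gamma(0)>0$ and $\gamma(s)\to0$ has nonsingular matrices
$\Gamma_\tau=\{\gamma(i-j)\}_{i,j=1}^\tau$ for all $\tau$
\citep[Proposition~5.1.1]{brockwell91}. The partial autocorrelation is the last
entry of $\Gamma_\tau^{-1}(\gamma(1),\ldots,\gamma(\tau))^\top$, and is therefore
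a Lipschitz function of the autocovariances on a neighbourhood of
$(\gamma(0),\ldots,\gamma(\tau))$. Both vectors of sample autocovariances lie in
this neighbourhood with probability tending to one, so~\eqref{eq:acv} gives the
result.
\end{proof}

\section{Unbounded continuation of the amplitude functions}\label{app:ext}

Suppose that~\eqref{eq:X} includes every scale and location, and that each
$W_\ell$ is continued to the real line in any way that keeps its Lipschitz
constant. Then~\eqref{eq:amp} may fail for distant $k$, but
Theorem~\ref{thm:main} holds with $16A$ in place of $A$.

Indeed, its proof uses only blocks $B\subseteq\{0,\ldots,T-1\}$. Put
$\rho_\ell=\max(1,2^\ell/T)$. If the support of $\psi_{\ell,k}$ meets such a
block, then $0\leq k<T+2^\ell$, so $|k/T-z|\leq2\rho_\ell$ and
$|w^0_{\ell,k;T}|\leq2\rho_\ell a_\ell$. Also,
$|b_{\ell,k}|\leq2^{-\ell/2}\min(2^\ell,T)=2^{\ell/2}/\rho_\ell$. Hence
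$|w^0_{\ell,k;T}\,b_{\ell,k}|\leq2a_\ell2^{\ell/2}$, which is four times the bound
used in Appendix~\ref{app:block}. The rest of the proof is unchanged.

\end{document}
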